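# A short proof of the Zhao–Hong–Zhao theorem on differences of Stirling numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Hong and Zhao gave a formula, conjectured by Lengyel, for the 2-adic valuation of $S(a2^n,k)-S(b2^n,k)$ when $3\le k\le 2^n$ and $k+1$ is not a power of 2. We give a short proof from Legendre's formula and the classical expansion of $(\alpha^k-\beta^k)/(\alpha-\beta)$. The proof also covers $k=2^m-1$. The published statement lacks a necessary size condition, and we determine exactly when the formula holds.

## 1. Introduction

Let $S(x,k)$ be the Stirling number of the second kind, $\nu$ the 2-adic valuation, and $s(k)$ the sum of the binary digits of $k$. Throughout,
$$3\le k\le 2^n,\qquad a>b\ge0,\qquad N=a2^n,\qquad M=b2^n,\qquad \ell=\lceil\log_2k\rceil,\qquad d=2^\ell-k .$$
Put $\delta(4)=2$. For $k\ne4$, put $\delta(k)=1$ if $d\le1$ and $\delta(k)=0$ if $d\ge2$. The formula in question is
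$$\nu\big(S(N,k)-S(M,k)\big)=V,\qquad\text{where } V:=\nu(N-M)+s(k)-\ell+\delta(k).\tag{1}$$

### Previous work

Lengyel [7] conjectured (1) for large $n$, and proved it for $a=2b$, $b$ odd, $s(k)\le2$.

The main theorem of Zhao, Hong and Zhao [8, Theorem 1.3] asserts (1) for $k\ne2^\ell-1$. Its proof uses Junod's congruence for Bell polynomials, two convolution identities, several valuation theorems of De Wannemacker and Lengyel, three further valuation theorems proved by induction, and a long case analysis. Adelberg [1] gave short proofs of some of these ingredients using higher order Bernoulli numbers; see also [2].

For $k=2^\ell-1$, a separate paper [9] treats $a=2b$ by a different method, and general $a,b$ when $k=3$ or $7$. It leaves general $a,b$ open for $k=2^\ell-1\ge15$.

Split the explicit formula for $S(x,k)$ by parity:
$$S(x,k)=(-1)^k\big(E(x)-O(x)\big),\qquad E(x)=\frac1{k!}\sum_{j\text{ even}}\binom kj j^x,\qquad O(x)=\frac1{k!}\sum_{j\text{ odd}}\binom kj j^x .$$
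The odd sums are the partial Stirling numbers studied by Lundell, Clarke [3] and Davis [4, 5]. Davis expands differences of $O$ as double sums involving the quantities $\sum_i\binom k{2i+1}(2i)^m$, estimates these quantities, and isolates the terms of least valuation. His results ([4, Theorem 1.7] and [5, Section 3]) contain Proposition 2 below for $k\ge5$, $k\ne2^\ell-1$, and so offer a second route to (1). We share with that work the parity splitting and the search for a term of least valuation. The parity of $\binom{k-1-r}{r}$ also plays a role there.

### The correct statement

As printed in [8], with no condition on $a$ and $b$ beyond $a>b$, the theorem is false. For example, $S(8,4)-S(4,4)=1700$ has valuation 2, while $V=3$. We shall also see that, for any fixed $n,b,k$, formula (1) fails once $\nu(a-b)$ is large. For $k=3,7$ this was observed in [9].

The proof in [8] applies Junod's congruence at the index $(2b-a)2^n$, so it tacitly assumes $a\le2b$. For $k=4$ it also discards $E$. The following theorem establishes (1) in every case in which it is true.

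**Theorem 1.** *Let $3\le k\le2^n$ and $a>b\ge1$.*

1. *Formula (1) holds if and only if $V<\nu(E(M))$.*
2. *It holds whenever $\nu(N-M)<M-k$. In particular, for fixed $a,b,k$ it holds for all large $n$.*
3. *If $M\ne4$, it holds whenever $\nu(a-b)<b$, and in particular whenever $a\le2b$. If $M=4$, it never holds.*

Taking $(a,b)=(2c,c)$ with $c$ odd gives the other assertion of [8, Theorem 1.3]:
$$\nu\big(S(c2^{n+1},k)-S(c2^n,k)\big)=n+s(k)-\ell+\delta(k)\qquad\text{unless }c2^n=4 .$$
Section 4, which is not needed for Theorem 1, evaluates $\nu(E(M))$ for $k\not\equiv2\pmod4$. It also shows that (1) never holds for $b=0$.

### What is new

The main contribution is the proof. We write $O(N)-O(M)$ as a single sum whose weights are explicit products of factorials and powers of 2. Legendre's formula then shows that exactly one term has least valuation. No induction is needed, nor any earlier divisibility result on Stirling or partial Stirling numbers.

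The argument also gives the exact range of validity of (1), and settles the case left open in [9].

### Tools

Let $R$ be the ring of rational numbers with odd denominator, and let $(x)_i=x(x-1)\cdots(x-i+1)$. We use Legendre's formula $\nu(m!)=m-s(m)$ and its consequences
$$\nu\binom{x+y}{x}=s(x)+s(y)-s(x+y),\qquad \nu(m)=1+s(m-1)-s(m).\tag{2}$$
In particular, $\binom{x+y}x$ is odd exactly when $x$ and $y$ have no binary 1 in the same position. We also use $s(2^\ell-1-x)=\ell-s(x)$ for $0\le x<2^\ell$.

## 2. The odd part

For $O$ the formula holds without exception.

**Proposition 2.** *For $3\le k\le2^n$ and $a>b\ge0$, we have $\nu\big(O(N)-O(M)\big)=V$.*

### Step 1: an expansion

Comparing coefficients of $z^{k-1}$ in
$$\frac1{(1-\alpha z)(1-\beta z)}=\sum_{m\ge0}\big((\alpha+\beta)z-\alpha\beta z^2\big)^m$$
gives the classical identity
$$\frac{\alpha^k-\beta^k}{\alpha-\beta}=\sum_{0\le r<k/2}\binom{k-1-r}{r}(\alpha+\beta)^{k-1-2r}(-\alpha\beta)^r .$$
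Take $\alpha=1+e^t$ and $\beta=1-e^t$. Then $\alpha+\beta=2$, $\alpha-\beta=2e^t$ and $-\alpha\beta=e^{2t}-1=2t\,u(t)$, where
$$u(t)=\sum_{i\ge0}\frac{2^it^i}{(i+1)!}=1+t+\cdots\in R[[t]].$$
Hence
$$\sum_{x\ge0}O(x)\frac{t^x}{x!}=\frac{\alpha^k-\beta^k}{2\cdot k!}=\frac1{k!}\sum_{0\le r<k/2}\binom{k-1-r}{r}2^{k-1-r}\,e^t\,t^ru(t)^r .$$

Write $u(t)^r=\sum_iu_{r,i}t^i$, so that $u_{r,i}\in R$, $u_{r,0}=1$ and $u_{r,1}=r$. The coefficient of $t^x/x!$ in $e^tt^j$ is $(x)_j$. The term $r=0$ contributes a constant to $O(x)$, which cancels in the difference. Therefore
$$\frac{O(N)-O(M)}{N-M}=\sum_{1\le r<k/2}w_rq_r,\tag{3}$$
where
$$w_r=\binom{k-1-r}{r}\frac{2^{k-1-r}(r-1)!}{k!},\qquad q_r=\sum_{i=0}^Nu_{r,i}\,\frac{(N)_{r+i}-(M)_{r+i}}{(r-1)!\,(N-M)} .$$
By Legendre's formula,
$$\nu(w_r)=s(k)-2-s(r-1)+\nu\binom{k-1-r}{r}.\tag{4}$$

### Step 2: the factors $q_r$

We claim that
$$\nu(q_r)=0\ \text{ for even }r,\qquad \nu(q_r)\ge\min\{2,\nu(r+1)\}\ \text{ for odd }r.\tag{5}$$

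We have $q_r=\dfrac{aG(2^na)-bG(2^nb)}{a-b}$ for the polynomial
$$G(x)=\prod_{j=1}^{r-1}\Big(\frac xj-1\Big)\cdot\sum_{i=0}^Nu_{r,i}\,(x-r)_i .$$
Since $n\ge2$ and $j<r<2^{n-1}$, both $2^n$ and $2^n/j$ lie in $4R$. So $G(2^ny)=G(0)+4H(y)$ with $H\in R[y]$. As $a-b$ divides $aH(a)-bH(b)$ in $R$, it follows that $q_r\equiv G(0)\pmod{4R}$.

For $i\ge2$, the integer $(-r)_i$ is a multiple of $r(r+1)$. Thus, for some $\rho\in R$,
$$\pm G(0)=1-r^2+r(r+1)\rho=(r+1)(1-r+r\rho).$$
This proves (5).

### Step 3: one term dominates

We must show that (3) has valuation $s(k)-\ell+\delta(k)$. Every index in the sum satisfies $1\le r<2^{\ell-1}$.

**The main case, $d\ge2$.** We have $s(r-1)\le\ell-2$, with equality exactly when
$$r=2^{\ell-1}-2^v\quad\text{for some }0\le v\le\ell-2 .$$
So (4) gives $\nu(w_r)\ge s(k)-\ell$. Equality holds exactly when $r$ has this form and $\binom{r+m}{r}$ is odd, where
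$$m=k-1-2r=2^{v+1}-1-d .$$
Such an $r$ occurs in (3) exactly when $m\ge0$. The lowest binary 1 of $r$ is in position $v$, and $m<2^{v+1}$. Hence the binomial coefficient is odd exactly when $m<2^v$.

Together these conditions say $2^v\le d<2^{v+1}$. Since $2\le d<2^{\ell-1}$, exactly one $v$ qualifies, and it satisfies $v\ge1$. The corresponding $r$ is even. By (5), its term in (3) has valuation $s(k)-\ell$, and all other terms have larger valuation.

**The case $k=2^\ell\ge8$.** Here $s(k-1-r)=s(k-1-2r)=\ell-s(r)$. So (2) and (4) give
$$\nu(w_r)=s(r)-s(r-1)-1=-\nu(r).$$
This is least only at $r=2^{\ell-2}$, which is even. By (5), the sum has valuation $2-\ell$, as required.

**The case $k=2^\ell-1\ge7$** (excluded in [8]). Here $s(k-1-r)=\ell-s(r+1)$ and $s(k-1-2r)=\ell-1-s(r)$. So (2) and (4) give
$$\nu(w_r)=\ell-3+s(r+1)-s(r-1)=\ell-1-\nu(r)-\nu(r+1).$$
For odd $r$, (5) gives $\nu(w_rq_r)\ge2$, because $\ell\ge3$ and $\nu(r+1)\le\ell-1$. For even $r$, it gives $\nu(w_rq_r)=\ell-1-\nu(r)\ge1$, with equality only at $r=2^{\ell-2}$. The sum has valuation 1, as required.

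**The cases $k=3,4$.** Directly from the definition, $O(N)-O(M)=(3^N-3^M)/6$. By the standard formula $\nu(3^L-1)=\nu(L)+2$ for even $L>0$, this has valuation $\nu(N-M)+1=V$. ∎

## 3. Proof of Theorem 1

For $x\ge1$ we have $E(x)=2^xA(x)/k!$, where $A(x)=\sum_i\binom k{2i}i^x$ is a positive integer. Thus
$$\nu(E(x))=x-k+s(k)+\nu(A(x)).\tag{6}$$

**Part 1.** Since $k\le M$ and $\delta(k)\le2\le\ell$,
$$\nu(E(N))\ge N-M+s(k)>\nu(N-M)+s(k)\ge V .$$
By Proposition 2, the bracket in
$$\pm\big(S(N,k)-S(M,k)\big)=\big[O(N)-O(M)-E(N)\big]+E(M)$$
has valuation exactly $V$. Adding $E(M)$ preserves this valuation if $\nu(E(M))>V$, raises it if $\nu(E(M))=V$, and lowers it if $\nu(E(M))<V$. This proves part 1.

**Part 2.** By (6), the condition in part 1 reads
$$\nu(N-M)-\ell+\delta(k)<M-k+\nu(A(M)).\tag{7}$$
Part 2 follows, since $\delta(k)\le\ell$.

**Part 3.** Suppose that $\nu(a-b)<b$ and $M\ne4$. Put $g=(b-1)+(n-\ell)\ge0$. The left side of (7) is at most $g+\delta(k)$, while
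$$M-k=(b-1)2^n+(2^n-2^\ell)+d\ge4g+d .$$
So (7) holds if $g\ge1$ or $d\ge2$.

Otherwise $M=2^\ell\ge8$, $k\ge7$ and $\delta(k)=1$, and it suffices to show that $4\mid A(M)$. As $M$ is even,
$$A(M)\equiv\sum_i\binom k{2i}i^2=\frac{k(k-1)2^{k-3}+k2^{k-2}}4=k(k+1)2^{k-5}\equiv0\pmod4 .$$

Finally, let $M=4$. Then $E(4)=8$ for $k=3$ and $E(4)=44/3$ for $k=4$. In both cases $\nu(E(4))\le3\le V$, so (1) fails. ∎

Since $E(M)$ is nonzero and independent of $a$, part 1 also shows that (1) fails whenever $\nu(a-b)$ is large enough.

## 4. Complement: the threshold

Proposition 2 gives a quick proof of the theorem of De Wannemacker [6] and Lengyel [7]:
$$\nu\big(S(c2^n,k)\big)=s(k)-1\qquad(c\ge1,\ 1\le k\le2^n).\tag{8}$$
For $k\ge3$, the number $O(0)=2^{k-1}/k!$ has valuation $s(k)-1$. Both $O(c2^n)-O(0)$ and $E(c2^n)$ have valuation at least $s(k)$, by Proposition 2 and (6). This gives (8). For $k\le2$, use $S(x,1)=1$ and $S(x,2)=2^{x-1}-1$.

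Since $S(0,k)=0$ and $V\ge s(k)$, it follows that (1) never holds for $b=0$.

**Proposition 3.** *Let $b\ge1$ and $h=\lfloor k/2\rfloor$. Then*
$$\nu(E(M))\ge M-h+s(h)-1,$$
*with equality if and only if $k\not\equiv2\pmod4$.*

*Proof.* With $\alpha,\beta$ as in Step 1, the exponential generating function of $E$ is $(\alpha^k+\beta^k)/(2\cdot k!)$. Combine Waring's formula
$$\alpha^k+\beta^k=\sum_{r=0}^h\frac k{k-r}\binom{k-r}r(\alpha+\beta)^{k-2r}(-\alpha\beta)^r$$
with $(e^{2t}-1)^r=r!\sum_xS(x,r)(2t)^x/x!$. This gives
$$E(M)=2^M\sum_{r=1}^hc_rS(M,r),\qquad c_r=\frac{2^{k-1-2r}(k-1-r)!}{(k-1)!\,(k-2r)!}.$$
Here $c_h=h!/(2h)!$. By (8), the term $c_hS(M,h)$ has valuation $-h+s(h)-1$.

Put $h'=k-h$. For $1\le j<h$, Legendre's formula gives
$$\nu(c_{h-j}/c_h)=s(j)+\nu\big(h'(h'+1)\cdots(h'+j-1)\big).$$
By (2) and (8), the valuation of the term $r=h-j$ exceeds that of the term $r=h$ by
$$\nu\Big(\binom hj\,h'(h'+1)\cdots(h'+j-1)\Big).$$
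This is positive for $j\ge2$. For $j=1$ it equals $\nu(hh')$, which vanishes exactly when $k\equiv2\pmod4$. So the least valuation is attained exactly twice if $k\equiv2\pmod4$, and exactly once otherwise. ∎

Thus (1) holds whenever $b\ge1$ and
$$V<b2^n-\lfloor k/2\rfloor+s(\lfloor k/2\rfloor)-1,$$
and this condition is also necessary when $k\not\equiv2\pmod4$. For example, with $k=5$, $n=3$ and $b=1$, formula (1) holds exactly when $16\nmid a-1$. For $k=3$ and $k=7$ the thresholds are $M-1$ and $M-2$, in agreement with [9, Theorem 1.2].

## References

1. A. Adelberg, *The 2-adic analysis of Stirling numbers of the second kind via higher order Bernoulli numbers and polynomials*, arXiv:1912.01090.
2. A. Adelberg and T. Lengyel, *New results on the $p$-adic valuation of Stirling numbers*, arXiv:2111.08766.
3. F. Clarke, *Hensel's lemma and the divisibility by primes of Stirling-like numbers*, J. Number Theory 52 (1995), 69–84.
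4. D. M. Davis, *Divisibility by 2 of partial Stirling numbers*, arXiv:1109.4879.
5. D. M. Davis, *2-adic partial Stirling functions and their zeros*, arXiv:1402.0433.
6. S. De Wannemacker, *On 2-adic orders of Stirling numbers of the second kind*, Integers 5(1) (2005), #A21.
7. T. Lengyel, *On the 2-adic order of Stirling numbers of the second kind and their differences*, DMTCS Proc. AK (FPSAC 2009), 561–572.
8. J. Zhao, S. Hong and W. Zhao, *Divisibility by 2 of Stirling numbers of the second kind and their differences*, J. Number Theory 140 (2014), 324–348; arXiv:1209.6284.
9. W. Zhao, J. Zhao and S. Hong, *The 2-adic valuations of differences of Stirling numbers of the second kind*, J. Number Theory 153 (2015), 309–320; arXiv:1407.8443.
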